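\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spec}{sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Snake Graphs and Caldero-Chapoton Functions from Punctured Orbifolds of Arbitrary Order}
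\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaian and Valdivieso identified snake graph expansions with Caldero-Chapoton functions of string modules and quasi-simple band modules, for unpunctured orbifolds whose orbifold points all have order three. We extend their theorem to orbifold points of any order, any number of punctures, and all indecomposable modules. The triangulation is arbitrary, and the orbifold may be closed provided that it has an orbifold point. The main step is a formula for the Euler characteristics of the quiver Grassmannians of every module over a skew-gentle algebra.
\end{abstract}

\section{Introduction}

The generators of a cluster algebra are produced recursively, and a basic problem is to write them in closed form. Representation theory gives one answer. Caldero and Chapoton attached to a quiver representation a Laurent polynomial whose coefficients are Euler characteristics of varieties of subrepresentations, and obtained the cluster variables of Dynkin type in this way \cite{CC}. Derksen, Weyman and Zelevinsky extended this to quivers with potential \cite{DWZ1,DWZ2}.

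For cluster algebras from surfaces \cite{FST}, snake graphs give a second answer \cite{MSW,MSWb,Wilson}. Both constructions reach beyond cluster variables. The first applies to every module over the Jacobian algebra of a triangulation \cite{LF}, and the second to every curve. Without punctures the algebra is gentle, and the two were compared in \cite{GLS}. For punctured surfaces with boundary, Geiss, Labardini-Fragoso and Wilson matched curves without self-crossings with generic modules \cite{GLW1,GLW2}.

An orbifold point of order $p$ leads to the exchange polynomial $1+2\cos(\pi/p)u+u^2$ of Chekhov and Shapiro \cite{CS}. Snake graph expansions are available for unpunctured orbifolds \cite{BK} and, more recently, for punctured ones \cite{BKKOY}. Less is known about modules. Labardini-Fragoso and Mou treated cluster variables of unpunctured orbifolds in which all orders are three \cite{LM1} or all are two \cite{LM2}. Lin allowed arbitrary middle coefficients, for general representations and under the hypothesis that a locally free nondegenerate potential exists \cite{Lin}. Our starting point is the theorem of Banaian and Valdivieso \cite{BV}, which also covers curves with self-crossings. It has three restrictions: every orbifold point has order three, there are no punctures, and band modules are quasi-simple.

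Our main result (Theorem \ref{thm:main}) removes all three. It holds for every triangulation of every orbifold that has a boundary component or an orbifold point. It expresses the Caldero-Chapoton function of each indecomposable module through snake graph expansions, and it realizes the expansion of each \emph{admissible} curve by a module. Without punctures every curve is admissible. With punctures, admissibility limits how a curve may wind around them, and some such condition is necessary (Example \ref{ex:kink}). For punctured surfaces, our result (Theorem \ref{thm:surface}) extends that of \cite{GLW2} from generic modules to all modules. Closed surfaces without orbifold points are not covered.

Orbifold points are handled by opening them into holes, in the spirit of \cite{CS}. Punctures are the main difficulty. As in \cite{GLW1}, we mutate to a triangulation whose algebra is skew-gentle. For string algebras, Euler characteristics of quiver Grassmannians are computed by torus actions \cite{CI,Haupt}. Skew-gentle algebras have too few such actions, and already type $\widetilde D$ required a long analysis of Schubert cells \cite{LW}. In Theorem \ref{thm:unfold} we use unipotent groups to modify the problem, without changing its answer, until torus actions apply.

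Sections \ref{sec:orb} and \ref{sec:snake} concern orbifolds and the expansion formula. Section \ref{sec:skew} recalls the modules over a skew-gentle algebra, and Section \ref{sec:modules} introduces the algebras of a triangulated orbifold. Section \ref{sec:CC} contains the computation of Euler characteristics, the main theorem and examples.

\section{Orbifolds and Their Generalized Cluster Algebras}\label{sec:orb}

\subsection{Orbifolds}

An \emph{orbifold} $\Orb=(S,\mathbb M,\mathbb O)$ consists of a compact connected oriented surface $S$, a finite nonempty set $\mathbb M$ of marked points meeting every boundary component, and a finite set $\mathbb O$ of further interior points, each with an order $p_o\ge2$. Interior marked points are \emph{punctures}. Counting punctures and orbifold points together, we exclude as usual spheres with fewer than four, monogons with fewer than two, and bigons and triangles with none. Except in Section \ref{sec:flips}, we assume that
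\begin{equation}\label{eq:hyp}
\partial S\neq\emptyset\quad\text{or}\quad\mathbb O\neq\emptyset .
\end{equation}
For $o\in\mathbb O$ put $z=z_o=2\cos(\pi/p_o)$, and define $[j]=[j]_o$ by
\[
[0]=0,\qquad [1]=1,\qquad [j+1]=z[j]-[j-1].
\]
The proofs also work if the $z_o$ are indeterminates.

We refer to \cite{FST,BKKOY} for tagged arcs and triangulations. Every tagged triangulation comes from an ideal one by switching all tags at certain punctures. We therefore work with an ideal triangulation $T$; statements for tagged triangulations follow by switching the same tags on curves.

The arcs of $T$ cut $S$ into triangles, possibly self-folded, and one monogon around each $o\in\mathbb O$. This monogon is bounded by the \emph{pending arc} $\kappa=\kappa_o$. Each corner of a triangle gives an arrow between its two sides, directed so that the corner is on its right. The three arrows of a triangle form an oriented cycle.

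\subsection{The Seed of a Triangulation}

We use principal coefficients, with variables $x_\tau,y_\tau$ for $\tau\in T$, and $x_\tau=1$ for boundary segments. In a self-folded triangle with loop $\ell$ and radius $\rho$, the index $\ell$ stands for the notched copy of $\rho$. We put
\[
x^\circ_\ell=x_\ell x_\rho,\qquad y^\circ_\rho=y_\rho/y_\ell,
\]
and $x_\tau^\circ=x_\tau$, $y_\tau^\circ=y_\tau$ in all other cases. Define
\[
u_\tau=y^\circ_\tau\prod_{\tau\to\sigma}x^\circ_\sigma\Big/\prod_{\sigma\to\tau}x^\circ_\sigma .
\]
The usual variable $\hat y_\tau$ of \cite{FZ4} equals $u_\tau$, except that $\hat y_\rho=u_\rho u_\ell$. The exchange polynomial is $1+z_o\hat y_\kappa+\hat y_\kappa^2$ for a pending arc and $1+\hat y_\tau$ otherwise. For a puncture $p$, let $Y_p$ be the product of the $u_\tau$ over all ends of arcs at $p$. The $x$-variables cancel in this product.

Call a Laurent polynomial \emph{pointed} if it has the form $x^gF(u)$, where $F$ is a polynomial with constant term $1$. The $x_\tau$ and $u_\tau$ are algebraically independent. Hence two pointed elements are equal as soon as their ratio is a scalar times a Laurent monomial in $y$.

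\subsection{The Blow-up}

The \emph{blow-up} $\tS$ of $\Orb$ is the marked surface obtained by replacing each orbifold point with a boundary component carrying one marked point. By \eqref{eq:hyp}, it has nonempty boundary.

Extend $T$ to a triangulation $\tT$ by adding, for each $o$, two arcs $r,s$ from the base point of $\kappa$ to the new marked point. One new triangle has arrows
\[
\kappa\xrightarrow{a}r\xrightarrow{b}s\xrightarrow{c}\kappa .
\]
The other has the new boundary segment as a side and gives an arrow $d\colon r\to s$. The corners $a,d,c$ lie at the base point, and $b$ lies at the new marked point.

Regard the Laurent polynomials of $\tT$ as Laurent polynomials in $x$ and $u$. Let $\spec$ be the specialization
\[
x_r,x_s\mapsto1,\qquad u_s\mapsto z_o-2,\qquad u_r\mapsto(z_o-2)^{-1},
\]
with $x_\tau\mapsto x_\tau$ and $u_\tau\mapsto u_\tau$ for $\tau\in T$. It sends $y_ry_s$ to $1$ and preserves the other $y_\tau$ and all $Y_p$.

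\section{Snake Graph Expansions}\label{sec:snake}

\subsection{The Expansion Formula}

A \emph{curve} is a homotopy class in $S\setminus(\mathbb M\cup\mathbb O)$ of primitive closed curves or of paths with endpoints in $\mathbb M$. Self-crossings are allowed. Each end at a puncture is tagged plain or notched, and ends on the boundary are plain. We discard curves that contract to a marked point or a boundary segment.

We write the expansion of a curve $\gamma$ with $2\times2$ matrices, as in \cite{FG}. Replace each notched end by an infinite spiral that approaches the puncture against the direction of the arrows, and remove all bigons with $T$. The crossings with $T$ cut the curve into segments. A segment in a pending monogon crosses the ray from the base point to $o$ some number $j\ge1$ of times. We call $j$ its \emph{winding}, and direct the segment so that $o$ is on its left.

A \emph{state} assigns $0$ or $1$ to each crossing, with finitely many $1$'s. Rows and columns of matrices are indexed by $0,1$. Put
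\[
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
W_j=\begin{pmatrix}[j]&[j+1]\\ {[j-1]}&[j]\end{pmatrix}.
\]

\begin{definition}\label{def:X}
The \emph{expansion} $X_\gamma$ is the sum, over all states, of the product of the following weights.
\begin{enumerate}
\item A crossing with $\tau$ has weight $1/x^\circ_\tau$ in state $0$ and $u_\tau/x_\tau^\circ$ in state $1$.
\item A segment cutting off a corner $\sigma\to\tau$ has as weight the entry of $x^\circ_\sigma R$ whose row is the state at $\sigma$ and whose column is the state at $\tau$.
\item A segment from a vertex of a triangle to the opposite side $\tau$ has weight $x^\circ_\sigma$, where $\sigma\to\tau$ in that triangle.
\item A segment of winding $j$ inside $\kappa$ has as weight the entry of $x_\kappa W_j$ given by the states at its start and its finish. If it starts at the base point we use row $0$, and if it finishes there we use column $1$.
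\item A notched end at $p$ has weight $1-Y_p$.
\end{enumerate}
For a plain arc $\tau\in T$ put $X_\tau=x_\tau^\circ$. For the circle around $o$ put $X=z_o$.
\end{definition}

Along a spiral the $x$-variables cancel crossing by crossing, and the sum is a geometric series with ratio $Y_p$. Thus $X_\gamma=x^{g_\gamma}F_\gamma(u)$ for a polynomial $F_\gamma$. On a surface, $X_\gamma$ is pointed.

Definition \ref{def:X} is the snake graph formula in matrix form. For a plain or closed curve on a surface, the states of nonzero weight are the order ideals that index matchings of the snake or band graph \cite[Section 5]{MSWb}. The same holds for order three, where $W_1=R$, and then $X_\gamma$ is the expansion used in \cite{BV}. In general, the entries of $W_j$ are the Chebyshev weights on the hexagonal tile of \cite{BK}. The identity $W_{p_o-j}=W_j^{\mathsf T}$ expresses isotopy across $o$. At a notched end preceded by a crossing $\sigma$, the factor $1-Y_p$ cuts the spiral down to one turn. What remains are the proper initial segments of that turn when $\sigma$ has state $0$, and the nonempty ones when $\sigma$ has state $1$. This is the rule for loop graphs \cite{Wilson,BKKOY}.

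We will need three weights in a self-folded triangle, each including the crossings with $\ell$. The passage $\ell\to\rho\to\ell$, a plain end at the puncture, and a notched end $\ell\to\rho\leftarrow\rho\leftarrow\cdots$ contribute, respectively,
\begin{equation}\label{eq:folded}
\frac1{x_\ell x_\rho}\begin{pmatrix}1&\hat y_\ell+\hat y_\rho\\0&\hat y_\ell\hat y_\rho\end{pmatrix},\qquad
\frac1{x_\ell}(1,\hat y_\ell),\qquad \frac1{x_\rho}(1,\hat y_\rho).
\end{equation}

For a closed curve $\xi$, the expansion is the trace of a product of matrices. The determinant of that product is $y_\xi=\prod y^\circ_\tau$, taken over all crossings, since the $x$-variables cancel corner by corner. Define
\[
U_{-1}(\xi)=0,\qquad U_0(\xi)=1,\qquad U_{n+1}(\xi)=X_\xi U_n(\xi)-y_\xi U_{n-1}(\xi).
\]
Then $U_n(\xi)$ is the trace of the $n$th symmetric power. On a surface it is pointed and has nonnegative coefficients.

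The curves of $\Orb$ are the curves of $\tS$ with no end at a new marked point. Their two expansions are related as follows.

\begin{lemma}\label{lem:sp}
For every curve $\gamma$ of $\Orb$ we have $\spec(X^{\tT}_\gamma)=X_\gamma^T$.
\end{lemma}

\begin{proof}
A segment of winding $j$ becomes $a(db^{-1})^{j-1}dc$. Its specialized weight is $x_\kappa E_j$, where
\[
E_j=RP(R^{\mathsf T}P)^{j-1}R,\qquad P=\diag(1,u_r)\,R\,\diag(1,u_s)=\sm{1}{z-2}{0}{1}.
\]
The matrix $R^{\mathsf T}P$ has trace $z$ and determinant $1$, so $E_{j+1}=zE_j-E_{j-1}$. Since $E_0=\sm{0}{1}{-1}{0}=W_0$ and $E_1=W_1$, we get $E_j=W_j$.

If the segment starts at the base point, the first factor $R$ is replaced by $(1,1)$, which is its row $0$. If it finishes there, the last factor is replaced by its column $1$. The circle around $o$ gives the trace $z$.
\end{proof}

\subsection{Flips}\label{sec:flips}

For simple closed curves, the next lemma is a form of the Combinatorial Key Lemma of \cite{GLW2}.

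\begin{lemma}\label{lem:flip}
Suppose $\mathbb O=\emptyset$. Let $T'$ be the flip of $T$ at $k$, and identify its variables with those of the mutated seed. Then $Y'_p=Y_p$ for all $p$. For every curve $\gamma$ there is an integer $N$ with $X'_\gamma=y_k^{-N}X_\gamma$. If $\gamma$ is closed, then also $y'_\gamma=y_k^{-2N}y_\gamma$.
\end{lemma}

\begin{proof}
Number the sides of the quadrilateral so that its triangles are $k\to1\to2\to k$ and $k\to3\to4\to k$. In $T'$ they are $k'\to2\to3\to k'$ and $k'\to4\to1\to k'$. Write $x$ for $x^\circ$, and put $u=u_k=y_kx_1x_3/(x_2x_4)$.

Mutation gives $x_kx_{k'}=x_2x_4(1+u)$ and $u'_{k'}=u^{-1}$. It multiplies $u_1,u_3$ by $1+u$, and $u_2,u_4$ by $u/(1+u)$. An arc that occurs as two sides receives both factors. By the definition of $x^\circ$ and $y^\circ$, these rules remain valid in the presence of self-folded triangles. They give $Y_p'=Y_p$.

Absorb these factors into the pieces of $\gamma$ inside the quadrilateral by means of $A=\diag(1,1+u)$ and $B=\diag(1,u/(1+u))$. Put $D=\diag(1,u^{-1})$. Up to reversal and the symmetry $1\leftrightarrow3$, $2\leftrightarrow4$, the possible pieces are as follows.
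\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|c}
\text{piece}&\text{weight in }T&\text{weight in }T'&\text{ratio}\\\hline
\text{side 1 to side 2}&x_1R&x_1ARDRB&1\\
\text{side 2 to side 3}&x_2\sm{1}{1+u}{0}{u}&x_2BRA&1\\
\text{side 1 to side 3}&x_k\sm{1}{1}{1}{1+u}&\frac{x_1x_3}{x_{k'}}ARDR^{\mathsf T}A&y_k^{-1}\\
\text{side 2 to side 4}&\frac{x_2x_4}{x_k}\sm{1+u}{u}{u}{u}&x_{k'}BR^{\mathsf T}DRB&1\\
\text{vertex 23 to side 1}&x_k(1,1)&\frac{x_1x_3}{x_{k'}}(1,1)DR^{\mathsf T}A&y_k^{-1}\\
\text{vertex 34 to side 1}&x_4(1,1+u)&x_4(1,1)A&1\\
\text{vertex 34 to side 2}&\frac{x_2x_4}{x_k}(1+u,u)&x_{k'}(1,1)B&1\\
\text{vertex 41 to side 2}&x_1(1,1)&x_1(1,1)DRB&1\\
\text{the arc }k&x_k&\frac{x_1x_3}{x_{k'}}(1+u^{-1})&y_k^{-1}\\
\text{the arc }k'&\frac{x_2x_4}{x_k}(1+u)&x_{k'}&1
\end{array}
\]
In each row, the second weight is the first times the stated ratio. Far along a spiral only the first two rows occur, so only finitely many ratios differ from $1$. Multiplying gives the claim for $X_\gamma$. The series may be rearranged because they converge for small positive $u_\tau$. Taking determinants gives the claim for $y_\gamma$.
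\end{proof}

The following is the expansion theorem of \cite{MSW,Wilson,BK,BKKOY}. We give a proof in our notation, which also covers order two and the exceptional closed orbifolds of \cite{BKKOY}.

\begin{proposition}\label{prop:clvar}
If $\gamma$ is a tagged arc reachable from $T$ by flips, then $X_\gamma$ is its cluster variable.
\end{proposition}

\begin{proof}
Suppose first that $\mathbb O=\emptyset$. A curve without self-crossings that enters a self-folded triangle either does so in the pieces \eqref{eq:folded}, or is a tagged radius with expansion $x_\rho$ or $x_\ell$. Exchanging the indices $\ell$ and $\rho$ therefore has the same effect as switching tags at the enclosed puncture. So the expansion of such a curve is well defined for tagged triangulations. Lemma \ref{lem:flip} applies to all tagged flips, since each becomes an ideal flip after switching tags.

In general, turn each orbifold point into a puncture, so that $\kappa$ becomes the loop of a self-folded triangle. Put $x_\kappa=x_\ell x_\rho$, $y_\ell=qy_\kappa$ and $y_\rho=q^{-1}y_\kappa$, where $q+q^{-1}=z$. The first matrix in \eqref{eq:folded} becomes the weight of a segment of winding $1$ together with its two crossings. The composite of the mutations at $\ell$ and $\rho$ becomes the generalized mutation at $\kappa$.

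Thus every flip changes $X_\gamma$ by a scalar times a monomial in $y$. The cluster variable has the same property by the separation formula, and it is pointed \cite{FZ4,Nak}. The two agree when $\gamma$ belongs to the triangulation, so they always agree.
\end{proof}

\section{Skew-Gentle Algebras}\label{sec:skew}

We work over $\C$, compose paths from left to right, and use finite-dimensional right modules.

\begin{definition}[\cite{GP}]
Consider a quiver in which each vertex has two \emph{sides} and each end of an arrow is attached to a side. Suppose that each side is of one of two kinds.
\begin{enumerate}
\item An \emph{ordinary} side carries at most one incoming and at most one outgoing arrow. If it carries both, their composition is a relation.
\item A \emph{special} side carries both ends of a loop $\varepsilon$ and nothing else, with the relation $\varepsilon^2=1$ at that vertex.
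\end{enumerate}
If the resulting algebra is finite-dimensional, it is called \emph{skew-gentle}.
\end{definition}

A vertex has at most one special side, and is called special if it has one. A special vertex supports two simple modules, on which $\varepsilon=\pm1$.

A \emph{walk} $\Gamma$ has a finite set of \emph{positions}, each lying over a vertex. Each position has two \emph{germs} $h,\bar h$, one on each side of that vertex. The germs carry a partial involution $\iota$, subject to the following rules.
\begin{itemize}
\item A germ on an ordinary side has type \emph{in}, \emph{free} or \emph{out}. The map $\iota$ is undefined on free germs. It matches the out germs at the start of an arrow with the in germs at its end, and all in and out germs are so matched.
\item A germ on a special side is matched with a germ on the same side, possibly itself.
\end{itemize}
The two-element orbits of $\iota$ are the \emph{edges} of $\Gamma$. We require the resulting graph to be connected, so it is a path or a cycle. Each end of a path is a free germ or a fixed germ.

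A \emph{local system} $V$ consists of a space $V_v$ for each position, also written $V_h$ for its germs, and isomorphisms $\iota\colon V_h\to V_{\iota h}$ with $\iota^2=1$. It defines a module $M(\Gamma,V)=\bigoplus_vV_v$. An ordinary arrow acts by $\iota$ on positions with the corresponding out germ and by zero elsewhere. A special loop acts by $\iota$.

A \emph{gate} is the set of all germs of one type on one ordinary side, or the set of all germs on one special side. The gates on an ordinary side are ordered by
\[
\text{in}<\text{free}<\text{out}.
\]
For a germ $h_0$, put $h_{k+1}=\overline{\iota h_k}$ for as long as this is defined. The \emph{itinerary} $w(h_0)$ is the sequence of gates of $h_0,h_1,\ldots$. Itineraries of germs on the same side are compared lexicographically. The walk is \emph{primitive} if no two positions have the same pair of itineraries.

\begin{theorem}[\cite{CB}]\label{thm:CB}
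The indecomposable modules over a skew-gentle algebra are exactly the $M(\Gamma,V)$ with $\Gamma$ primitive and $V$ indecomposable.
\end{theorem}

In the language of \cite{CB}, paths with zero, one or two fixed germs are the asymmetric strings, symmetric strings and symmetric bands. Cycles are the asymmetric bands.

We direct ordinary edges from out to in. For a position $v$ over a special vertex, let $w(v)$ be the itinerary of its ordinary germ. If $\{v,v'\}$ is a special edge of a primitive walk, then $w(v)\ne w(v')$. Following \cite{CB}, we use this to direct special edges as well. The \emph{canonical direction} is
\[
v\to v'\quad\text{if }w(v)<w(v').
\]

\section{Module Categories from a Triangulated Orbifold}\label{sec:modules}

\subsection{Two Algebras}

Let $\tL_T$ be the Jacobian algebra of the quiver with potential of $\tT$. Since $\tS$ has boundary, the potential is nondegenerate and $\tL_T$ is finite-dimensional. Flips of ideal triangulations correspond to mutations of quivers with potential. These facts are proved in \cite{LF}. Put
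\[
\Lambda_T=e\tL_Te,\qquad e=\sum_{\tau\in T}e_\tau .
\]

Fix $o\in\mathbb O$. The potential has the form $abc+adc\,\omega+W'$. Here $\omega=\omega_o$ is a combination of cycles at $\kappa$, and neither $\omega$ nor $W'$ involves $a,b,c,d$. The middle term is the cycle around the base point of $\kappa$, so $\omega=0$ if that point is on the boundary. The four cyclic derivatives give
\begin{equation}\label{eq:rel}
ca=0,\qquad c\omega a=0,\qquad bc+dc\omega=0,\qquad ab+\omega ad=0 .
\end{equation}
Hence $\delta=\delta_o=adc\in\Lambda_T$ satisfies $\delta^2=0$ and commutes with $\omega$. Without punctures, $\Lambda_T$ is the gentle algebra of \cite{LM1,BV}, with loops $\delta_o$.

The functor $L\mapsto Le$ has the right adjoint $M\mapsto\widetilde M=\Hom_{\Lambda_T}(\tL_Te,M)$. We recall its standard properties. It is fully faithful and preserves minimal injective presentations, and $\widetilde Me=M$. Its essential image consists of the modules $L$ such that
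\begin{equation}\label{eq:perp}
\Hom(S_i,L)=\Ext^1(S_i,L)=0\qquad\text{for all }i\in\tT\setminus T,
\end{equation}
where $S_i$ is the simple module at $i$.

\begin{lemma}\label{lem:coind}
In $L=\widetilde M$ we can identify $L_r$ and $L_s$ with $\ker(\delta|M_\kappa)$ in such a way that $a$ acts as $\delta$, $b$ as $-\omega$, $c$ as the inclusion and $d$ as the identity.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, condition \eqref{eq:perp} says that the sequences
\[
0\to L_s\xrightarrow{c}L_\kappa\xrightarrow{(a,\,\omega a)}L_r^2,
\qquad
0\to L_r\xrightarrow{(b,d)}L_s^2\xrightarrow{(v,v')\mapsto vc+v'c\omega}L_\kappa
\]
are exact. So $c$ identifies $L_s$ with $K=\ker a\cap\ker(\omega a)$, and $d$ is injective with image $\{v\in K: v\omega\in K\}$. If $va=0$, then $v\omega ad=-vab=0$, and hence $v\omega a=0$. Thus $\ker a$ is stable under $\omega$ and equals $K$. It follows that $d$ is bijective and $K=\ker\delta$. The third relation in \eqref{eq:rel} determines $b$.
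\end{proof}

\subsection{Modules from Curves}

Punctures behave like cone points of order two for the Jacobian algebra; see \cite{QZ,AP,GLW1}. Accordingly, fix a hyperbolic metric on $\tS$ with geodesic boundary segments, boundary marked points at infinity, and a cone point of angle $\pi$ at each puncture.

\begin{definition}\label{def:adm}
A curve of $\tS$ or of $\Orb$ is \emph{admissible} if it is represented by a geodesic of $\tS$ that meets punctures only at its endpoints. If an admissible curve $\gamma$ has both ends at punctures, let $\xi(\gamma)$ be the boundary of a thin immersed neighborhood of $\gamma$. We also call these closed curves admissible.
\end{definition}

Tagged arcs and simple closed curves are admissible, and so is every curve when there are no punctures. Lemma \ref{lem:walks} shows that the choice of metric is irrelevant. Admissible curves play the role of the curves without kinks in \cite{GLW1}.

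Choose a triangulation $T_0$ of $\tS$ in which every puncture lies inside a self-folded triangle. Its Jacobian algebra is skew-gentle \cite{QZ}. The vertices are the arcs other than radii, and the two sides of an arc are its adjacent triangles. The self-folded triangles are the special sides. The eigenvalues $+1$ and $-1$ of $\varepsilon$ correspond to the indices $\ell$ and $\rho$. The following dictionary is a version of those in \cite{QZ,GLW1}.

\begin{lemma}\label{lem:walks}
Recording crossings with the arcs of $T_0$ other than radii gives a bijection between
\begin{itemize}
\item admissible curves other than the tagged arcs of $T_0$ and the curves $\xi(\gamma)$, and
\item primitive walks with a sign at each fixed germ.
\end{itemize}
Fixed germs correspond to ends at punctures, with $+$ for plain. Special edges correspond to passages $\ell\to\rho\to\ell$, and the arrows of such a passage point in the canonical direction.
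\end{lemma}

\begin{proof}
When $T_0$ is straightened, each loop $\ell$ folds onto its radius. The orbifold universal cover is a convex subset of the hyperbolic plane tiled by ideal triangles. Each puncture lifts to centers of half-turns, at most one on each edge.

A geodesic not contained in an edge determines a walk. Conversely, a walk, continued by reflection at fixed germs, lifts to a path without backtracking in the dual tree. It therefore determines a complete geodesic, and its itineraries record the endpoints of that geodesic. A geodesic that reaches a cone point retraces itself. So primitivity says that the curve is traversed once and meets cone points only at its ends. This gives the bijection.

To compare directions, place a lift of a folded edge on the imaginary axis, with half-turn $\zeta\mapsto-1/\zeta$. Consider a geodesic with endpoints $\alpha<0<\beta$. Let $v$ be the position on the side of $\beta$, and $v'$ the other one. The arrows point from $v$ to $v'$ exactly when the geodesic passes above the center, that is, when $\beta>-1/\alpha$. After applying the half-turn to the ray from $v'$, the two itineraries lead to $\beta$ and $-1/\alpha$. A right turn is an out germ, so the larger endpoint has the smaller itinerary. The condition is therefore $w(v)<w(v')$.
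\end{proof}

\section{The Caldero-Chapoton Map}\label{sec:CC}

For a constructible function $f$ on a complex variety, write $\int f=\sum_cc\,\chi(f^{-1}(c))$. Such an integral can be computed fiber by fiber. If a torus acts and preserves $f$, the integral equals the integral over the fixed locus.

Let $\Gr(M)$ be the variety of all submodules of $M$. As in \cite{DWZ2,CLS}, put
\[
F_M(t)=\int_{N\in\Gr(M)}t^{\dimv N},\qquad g_i(M)=\dim\Ext^1(S_i,M)-\dim\Hom(S_i,M),
\]
and $CC(M)=x^{g(M)}F_M(\hat y)$. An indecomposable \emph{decorated} module is either an indecomposable module or a symbol $S_i^-$, with $CC(S_i^-)=x_i$.

For $\Lambda_T$-modules, the orders of the orbifold points enter through a weight. Weights recording Jordan types in this way were introduced by Lin \cite{Lin}.

\begin{definition}
For a $\Lambda_T$-module $N$, let $H_o(N)=\ker(\delta_o|N_\kappa)/\im(\delta_o|N_\kappa)$. Put $\wt(N)=\prod_o\prod_k[k+1]_o$, where $k$ runs over the sizes of the Jordan blocks of the nilpotent operator $\omega_o$ on $H_o(N)$. Define $CC_z(S_\tau^-)=x_\tau$ and
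\[
CC_z(M)=x^{g(M)}\int_{N\in\Gr(M)}\wt(N)\,\hat y^{\dimv N}.
\]
\end{definition}

Without punctures, $\wt(N)=\prod_oz_o^{\dim H_o(N)}$. If moreover all orders are three, then $CC_z=CC$ is the map of \cite{BV}. If all orders are two, only locally free submodules contribute, as in \cite{LM2}.

\subsection{Quiver Grassmannians}

In this subsection the algebra is any skew-gentle algebra. We write $t_i$ for the variable of an ordinary vertex, and $t_+,t_-$ for the variables of the special vertex under consideration. Let $\mathbf 1(\cdot)$ denote an indicator function. For a subspace $N$ of a space with an involution $\iota$, put
\[
\varphi(N)=\mathbf 1(\iota N=N)\;t_+^{\dim N^+}t_-^{\dim N^-},
\]
where $N^\pm$ are the eigenspaces. For subspaces $N,N'$ of two spaces identified by $\iota$, put
\[
\psi(N,N')=\mathbf 1(\iota N\subseteq N')\;(t_+t_-)^{\dim N}(t_++t_-)^{\dim N'-\dim N}.
\]

\begin{theorem}\label{thm:unfold}
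Let $\Gamma$ be a primitive walk with canonically directed edges, and let $V$ be a local system. Then $F_{M(\Gamma,V)}$ is the integral, over all families of subspaces $N_v\subseteq V_v$, of the product of the following factors:
\begin{itemize}
\item $t_i^{\dim N_v}$ for each position $v$ over an ordinary vertex $i$;
\item $\mathbf 1(\iota N_v\subseteq N_{v'})$ for each ordinary edge $v\to v'$;
\item $\psi(N_v,N_{v'})$ for each special edge $v\to v'$;
\item $\varphi(N_v)$ for each position $v$ with a fixed germ.
\end{itemize}
\end{theorem}

We first prove a lemma of linear algebra. Given an ordered direct sum $V=\bigoplus_CV_C$ and a subspace $N$, the \emph{graded piece} $N_C$ is the projection to $V_C$ of $N\cap\bigoplus_{C'\le C}V_{C'}$. The \emph{unipotent group} of the ordered sum consists of the $g$ with $(g-1)V_C\subseteq\bigoplus_{C'<C}V_{C'}$ for all $C$. Two subspaces lie in the same orbit of this group exactly when their graded pieces agree.

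\begin{lemma}\label{lem:local}
Let $V=\bigoplus_{i,j}V_{ij}$, with $i,j$ in a finite totally ordered set, and let $\iota$ be an involution with $\iota V_{ij}=V_{ji}$. Put $V_i=\bigoplus_jV_{ij}$, and let $\mathcal U$ be the unipotent group of $\bigoplus_iV_i$. Order the pairs by
\begin{equation}\label{eq:order}
(i,j)<(i',j')\quad\text{if }i>i',\text{ or if }i=i'\text{ and }j<j'.
\end{equation}
Using the graded pieces $N_{ij}$ for this order, put
\[
\varphi'(N)=\prod_i\varphi(N_{ii})\prod_{i<j}\psi(N_{ij},N_{ji}).
\]
Then $\varphi$ and $\varphi'$ have the same integral over every $\mathcal U$-orbit of subspaces.
\end{lemma}

\begin{proof}
An orbit is specified by subspaces $L_i\subseteq V_i$. Let $L_{ij}$ be the graded pieces of $L_i$ for increasing $j$. The torus that scales each $V_i$ preserves the orbit and $\varphi'$. Its only fixed point in the orbit is $\bigoplus L_i$. So the integral of $\varphi'$ is
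\begin{equation}\label{eq:value}
\prod_i\varphi(L_{ii})\prod_{i<j}\psi(L_{ij},L_{ji}).
\end{equation}

Now consider $\varphi$. Let $f\colon V_{ij}\to V_{ij'}$ be linear, with $j'<j$. Then $\iota f\iota$ maps $V_{ji}$ to $V_{j'i}$, so it lowers the first index. The automorphism $\exp(f+\iota f\iota)$ commutes with $\iota$, preserves the filtration by the first index, and induces $1+f$ on the associated graded space. Hence the integral of $\varphi$ depends only on the $L_{ij}$, and we may assume $L_i=\bigoplus_jL_{ij}$.

The torus that scales each $V_{ij}+V_{ji}$ now preserves the orbit and $\varphi$. On its fixed locus the integral is a product over $i\le j$. The factor for $i=j$ is $\varphi(L_{ii})$. For $i<j$, an $\iota$-stable subspace of $V_{ij}\oplus V_{ji}$ has eigenspaces $\{v\pm\iota v:v\in K^\pm\}$ for unique subspaces $K^\pm\subseteq V_{ij}$. It has the required graded pieces exactly when
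\[
K^+\cap K^-=L_{ij},\qquad K^++K^-=\iota L_{ji}.
\]
This forces $L_{ij}\subseteq\iota L_{ji}$. The solutions are then the decompositions of $\iota L_{ji}/L_{ij}$ into two summands. The decompositions of $\C^n$ with first summand of dimension $k$ have Euler characteristic $\binom nk$. The factor is therefore $\psi(L_{ij},L_{ji})$, and we obtain \eqref{eq:value} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfold}]
We interpolate between the two sides. An \emph{arrangement} on $\Gamma$ consists of:
\begin{itemize}
\item a partition of the positions into \emph{stations}, each lying over one vertex;
\item for each side of each station, an ordered partition of its germs into \emph{gates}, such that each gate lies in an original gate and $\iota$ maps non-free gates onto gates;
\item a direction for each pair of distinct gates $C,\iota C$, going from out to in when they are ordinary.
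\end{itemize}
Itineraries in an arrangement are defined as before, using its gates. For a set $E$ of positions or germs, let $V_E$ be the direct sum of their spaces. A subspace $N_\Sigma\subseteq V_\Sigma$ at a station $\Sigma$ has a graded piece $N_C\subseteq V_C$ for every gate $C$ on either side of $\Sigma$.

Let $Z$ be the integral, over all families $(N_\Sigma)$, of the product of the following factors: $t_i^{\dim N_\Sigma}$ for stations over ordinary vertices; $\mathbf 1(\iota N_C\subseteq N_{\iota C})$ for ordinary pairs $C\to\iota C$; $\psi(N_C,N_{\iota C})$ for special pairs $C\to\iota C$; and $\varphi(N_C)$ for \emph{self-paired} gates $C=\iota C$.

Start with one station for each vertex and the original gates. An arrow acts by projecting onto the top graded piece, applying $\iota$, and including the bottom graded piece. Thus the indicator functions say that $(N_\Sigma)$ is a submodule, and $Z=F_{M(\Gamma,V)}$. We will refine the arrangement, without changing $Z$, until each station is a single position and each edge has its canonical direction.

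\medskip\noindent
\emph{Step 1: splitting a self-paired gate.} We maintain the following conditions for every canonically directed special edge $v\to v'$. Both hold initially.
\begin{enumerate}
\item[(I)] If its germs lie in distinct gates, that pair of gates is directed from $v$ to $v'$.
\item[(II)] If they lie in the same gate, then $w(v)<w(v')$ in the current arrangement.
\end{enumerate}

Suppose that a self-paired gate $A$ contains an edge. For $h\in A$, let $\beta(h)$ be the itinerary $w(\bar h)$, cut off just after the first occurrence of $A$, if there is one. These sequences are totally ordered, and truncation weakly preserves the order of itineraries.

The function $\beta$ is not constant. Otherwise all the itineraries $w(\bar h)$ with $h\in A$ would equal $\beta$, or all would equal $\beta\beta\beta\cdots$, contrary to (II). Split $A$ into the nonempty sets
\[
A_{ij}=\{h\in A:\beta(h)=i,\ \beta(\iota h)=j\}.
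\]
Order them by \eqref{eq:order}, and direct $A_{ij}\to A_{ji}$ for $i<j$. This gives an arrangement with more gates.

\medskip\noindent
\emph{Step 2: the splitting preserves $Z$.} Write $Z=\int G(N_A)\varphi(N_A)$, where $G(N_A)$ is the integral of all other factors over the families with the given graded piece $N_A$. The new integral is $\int G\varphi'$. By Lemma \ref{lem:local}, it suffices to show that $G$ is invariant under $1+f$ whenever
\[
f\colon V_h\to V_{h'},\qquad h,h'\in A,\qquad \beta(h')<\beta(h).
\]
We extend $f$ along $\Gamma$, as in the usual construction of maps between string modules.

Follow the germs $h_k,h'_k$ starting from $h_0=\bar h$ and $h'_0=\bar h'$. Let $m$ be the first index at which their gates differ. The gate of $h'_m$ is the lower one, and the common gates for $k<m$ are different from $A$. Put $f_0=f$, and let $f_{k+1}\colon V_{h_{k+1}}\to V_{h'_{k+1}}$ be the transport of $f_k$ by $\iota$. Regard $\theta=f_0+\cdots+f_m$ as an endomorphism of the spaces $V_\Sigma$.

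For $k\le m$, the germs $\bar h_k,\bar h'_k$ lie in the same gate, and the gate of $h'_k$ is at most that of $h_k$. So $\theta$ preserves all the filtrations. On graded pieces, $f_k$ acts at the gate of $\bar h_k$, and also at the gate of $h_k$ if $k<m$. Conjugation by $\iota$ exchanges the contribution of $f_k$ at $h_k$ with that of $f_{k+1}$ at $\bar h_{k+1}=\iota h_k$. None of these paired contributions is at $A$. The only unpaired contribution is that of $f_0$ at $A$.

Hence $\exp\theta$ commutes with $\iota$ on all gates other than $A$, and induces $1+f$ on $V_A$. It preserves every factor used to define $G$, so $G$ is invariant.

\medskip\noindent
\emph{Step 3: the splitting preserves} (I) \emph{and} (II). A strict inequality between truncated itineraries implies the same inequality between the full ones. So the old condition (II) gives the new condition (I).

Now let $v\to v'$ remain inside a self-paired gate. Follow the germs $h_k,h'_k$ starting from the ordinary germs of $v,v'$. In this paragraph $w$ denotes old itineraries. We have $w(h_0)<w(h'_0)$, with first difference at some index $m$. If the new itineraries also first differ at $m$, we are done. Otherwise they first differ at some $k<m$, and $h_k,h_k'\in A$. Since $w(h_{k+1})<w(h'_{k+1})$, we have
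\[
\beta(\iota h_k)\le\beta(\iota h_k').
\]
The itineraries of $\bar h_k$ and $\bar h'_k$ run backward and cross the edge $\{v,v'\}$. They are the sequences of gates of
\[
\bar h_k,\ldots,\bar h_0,h'_0,h'_1,\ldots\qquad\text{and}\qquad
\bar h'_k,\ldots,\bar h'_0,h_0,h_1,\ldots .
\]
Their first $k+1$ terms agree, so $w(\bar h_k)>w(\bar h_k')$. Hence $\beta(h_k)\ge\beta(h'_k)$. By \eqref{eq:order}, the new gate of $h_k$ is lower than that of $h'_k$. This proves (II).

Repeating these steps, we reach an arrangement in which self-paired gates contain only fixed germs. By (I), every edge then has its canonical direction.

\medskip\noindent
\emph{Step 4: splitting stations.} Here we use the grading argument of \cite{CI,Haupt}. Let $\Gamma'$ be the graph whose vertices are the stations and whose edges are the pairs of distinct gates $C,\iota C$. The map $\Gamma\to\Gamma'$ is surjective and locally injective.

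Suppose some station has two positions. If $\Gamma$ is a path, then $\Gamma'$ is not a tree. If $\Gamma$ is a cycle, then every vertex of $\Gamma'$ has valency at least two. In that case $\Gamma'$ is not a cycle, since otherwise positions in one station would have the same itineraries. In both cases, $\Gamma'$ has larger first Betti number than $\Gamma$.

Choose an integral $1$-cochain on $\Gamma'$ that is not a coboundary but whose pullback is the coboundary of a function $\deg$ on positions. Then $\deg$ is nonconstant on some station, and each map $\iota\colon V_C\to V_{\iota C}$ is homogeneous. The action of $\lambda\in\C^*$ on $V_v$ by $\lambda^{\deg v}$ therefore preserves the integrand.

The fixed points are the families of graded subspaces, and every factor is multiplicative over degrees. So $Z$ is unchanged if we split all stations and gates by degree. Directions of edges are unchanged too. Repeating this makes every station a single position.
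\end{proof}

We now evaluate the integral. Observe that
\begin{equation}\label{eq:psi}
\psi(N,N')=\int_{\iota N\subseteq K\subseteq N'}t_+^{\dim N}(t_-/t_+)^{\dim K}\,t_+^{\dim N'}.
\end{equation}
The \emph{word} of $\Gamma$ is the quiver obtained by subdividing each special edge into $v\to\bullet\to v'$, with vertex weights $t_+,t_-/t_+,t_+$. A position over an ordinary vertex $i$ has weight $t_i$. A local system of rank one has a sign at each fixed germ, and that position gets the corresponding weight $t_\pm$.

If $\Gamma$ has two fixed germs, its \emph{doubled word} is the cycle formed by joining two copies of the word by subdivided special edges at both ends. The edge goes from the first copy to the second at one end, and from the second to the first at the other.

The \emph{generating function} of a word is the sum, over subsets closed under arrows, of the product of their weights. For a cyclic word with generating function $f$ and product of all weights $\Delta$, put
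\[
P_{-1}=0,\qquad P_0=1,\qquad P_{n+1}=fP_n-\Delta P_{n-1}.
\]
These polynomials satisfy $P_n^2-P_{n+1}P_{n-1}=\Delta^n$.

\begin{proposition}\label{prop:F}
Let $\Gamma$ be primitive, and write $F_V=F_{M(\Gamma,V)}$.
\begin{enumerate}
\item If $V$ has rank one, then $F_V$ is the generating function of the word.
\item If $\Gamma$ is a cycle and $V$ is indecomposable of rank $n$, then $F_V=P_n$.
\item Suppose $\Gamma$ has two fixed germs, and form $P_n$ from the doubled word. For each of the four local systems $\eta$ of rank one, put $\Delta_\eta=t^{\dimv M(\Gamma,\eta)}$. The polynomials $F_V$ of the indecomposable local systems are exactly
\[
P_n,\qquad F_\eta P_{n-1},\qquad P_n+\Delta_\eta P_{n-1}\qquad(n\ge1),
\]
in ranks $2n$, $2n-1$ and $2n$, respectively.
\end{enumerate}
These cases cover all indecomposable modules.
\end{proposition}

\begin{proof}
Part (1) follows from Theorem \ref{thm:unfold} and \eqref{eq:psi}. On a path with at most one fixed germ, every indecomposable local system has rank one.

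In (2) and (3), replace each position with a fixed germ by two vertices carrying the two eigenspaces. The word becomes an acyclic quiver of type $\widetilde A$ or $\widetilde D$, where $\widetilde D_3=\widetilde A_3$. By Theorem \ref{thm:unfold} and \eqref{eq:psi}, $F_V$ is the $F$-polynomial of $V$ as a representation of this quiver, evaluated at the weights.

We use the description of regular representations in \cite{DR}. Up to a positive factor, the defect of a subrepresentation $N$ of $V$ is $\sum(\dim N_v-\dim N_{v'})$, summed over the arrows $v\to v'$ of the word. It is nonpositive and vanishes only when $N$ is a local subsystem. Thus simple local systems are simple regular representations. Local systems are also closed under extensions.

On a cycle, the simple local systems have rank one and lie at the mouths of homogeneous tubes. With two fixed germs, a local system is a space with two involutions. The simple ones of rank two have four distinct eigenlines and lie at the mouths of homogeneous tubes. The remaining simple ones are the four $\eta$. Each $\eta$ and the system $\bar\eta$ with opposite signs extend each other, and together they form the mouth of a tube of rank two.

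An almost split sequence $0\to E\to E'\to E''\to0$ gives
\begin{equation}\label{eq:AR}
F_EF_{E''}=F_{E'}+t^{\dimv E''};
\end{equation}
see \cite{CC,DG}. In a homogeneous tube this reads $F_n^2=F_{n+1}F_{n-1}+\Delta^n$, where $n$ is the regular length. Hence $F_1=f$ implies $F_n=P_n$. This proves (2).

For (3), let $K_{ij}$ be the generating function of the closed subsets of the word with states $i,j\in\{0,1\}$ at its two ends, omitting the weights of the ends. The matrix $K$ is a product of matrices $R$, $R^{\mathsf T}$ and $\diag(1,t)$. So $\det K$ is the product of the interior weights.

Let $V$ have rank two, and fix the subspaces at the two ends. Using the torus of a basis adapted to both, we see that the integral over the interior is a product of two entries of $K$. It depends only on the two dimensions unless both subspaces are lines. It is $K_{00}K_{11}$ for equal lines and $K_{01}K_{10}$ for distinct lines.

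If $V$ is simple, all four pairs of eigenlines are distinct. The sum then agrees term by term with that of the doubled word, so $F_V=f$, and its tube gives the $P_n$. If $V=\eta\oplus\bar\eta$, two of the four pairs are equal. Writing $\alpha=\Delta_\eta$ and $\beta=\Delta_{\bar\eta}$, we get
\[
F_\eta F_{\bar\eta}=f+\alpha+\beta,\qquad \alpha\beta=\Delta.
\]

Let $E_m$ and $\bar E_m$ have regular length $m$ and regular socles $\eta$ and $\bar\eta$. Formula \eqref{eq:AR} for $0\to E_m\to E_{m+1}\oplus\bar E_{m-1}\to\bar E_m\to0$ determines their $F$-polynomials recursively. The solution is $F_{E_{2n+1}}=F_\eta P_n$ and $F_{E_{2n}}=P_n+\alpha P_{n-1}$. Indeed, the required identities
\begin{align*}
(P_n+\alpha P_{n-1})(P_n+\beta P_{n-1})&=(f+\alpha+\beta)P_nP_{n-1}+\Delta^n,\\
(f+\alpha+\beta)P_n^2&=(P_{n+1}+\alpha P_n)(P_n+\beta P_{n-1})+\beta\Delta^n
\end{align*}
both follow from the recursion and $P_n^2-P_{n+1}P_{n-1}=\Delta^n$.
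\end{proof}

Each $P_n$ is the trace of a symmetric power of a matrix with nonnegative coefficients, and $F_{M\oplus N}=F_MF_N$. This gives the following, which is known for gentle algebras \cite{Haupt} and in type $\widetilde D$ \cite{LW}.

\begin{corollary}
Every quiver Grassmannian of a module over a skew-gentle algebra has nonnegative Euler characteristic.
\end{corollary}

\subsection{Minimal Terms}

We return to the triangulation $T_0$ of $\tS$.

\begin{lemma}\label{lem:g}
The vector $g(M(\Gamma,V))$ is additive on exact sequences of local systems. If $V$ has rank one and $\gamma$ is the corresponding curve, it equals $g_\gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the skew-gentle algebra of $T_0$. Let $E$ be a simple module at the vertex $i$, with projective cover $P$. Then $\rad P\cong\bigoplus_\alpha e_j\Lambda/\alpha'\Lambda$. Here $\alpha\colon i\to j$ runs over ordinary arrows, and $\alpha'$ is the next arrow in the same triangle, or zero if there is none. Applying $\Hom(-,M)$ to $0\to\rad P\to P\to E\to0$ gives
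\[
g_E(M)=\sum_{\alpha\colon i\to j}\dim\ker(\alpha'|M_j)-[M:E].
\]
For $M=M(\Gamma,V)$, this kernel is the sum of the $V_v$ over $j$ whose germ in that triangle is in or free. This proves additivity.

In rank one, each such germ contributes $x_i^\circ$ to $x^{g(M)}$. These are exactly the factors (2) and (3) of Definition \ref{def:X} in triangles that are not self-folded. The terms $-[M:E]$ give $1/x_i$ for each crossing over an ordinary vertex, together with the prefactors in \eqref{eq:folded}. The product is the weight of the zero state.
\end{proof}

\subsection{Comparing the Two Expansions}

\begin{definition}\label{def:functions}
The \emph{functions of an admissible curve} are the following, where $n\ge1$.
\begin{enumerate}
\item A curve $\gamma$ with an end on the boundary has the single function $X_\gamma$.
\item A closed curve $\xi$ has the functions $U_n(\xi)$.
\item Let $\gamma$ have its ends at punctures $p$ and $q$, and put $\xi=\xi(\gamma)$. Let $c_\gamma=(y_\xi Y_p^{\pm1}Y_q^{\pm1})^{1/2}$, with exponent $+1$ at a notched end and $-1$ at a plain end. The functions of $\gamma$ are
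\[
X_\gamma U_{n-1}(\xi)\qquad\text{and}\qquad U_n(\xi)+c_\gamma U_{n-1}(\xi).
\]
The latter is divided by $c_\gamma$ if $c_\gamma$ has a negative exponent as a monomial in the $y_\tau^\circ$.
\end{enumerate}
\end{definition}

In every case the expansion of the curve is one of its functions. The next proof also shows that $c_\gamma$ has integer exponents.

\begin{theorem}\label{thm:surface}
Consider any triangulation of a marked surface with nonempty boundary and any number of punctures. The Caldero-Chapoton functions of the indecomposable decorated modules over its Jacobian algebra are exactly the functions of the admissible curves.
\end{theorem}

\begin{proof}
First take the triangulation $T_0$. The $S_i^-$ correspond to its tagged arcs. By Theorem \ref{thm:CB} and Lemma \ref{lem:walks}, all other indecomposables are local systems on the walks of admissible curves.

Substitute $t_i=\hat y_i$, $t_+=\hat y_\ell$ and $t_-=\hat y_\rho$. By Lemma \ref{lem:walks} and \eqref{eq:folded}, the generating function of the word of $\gamma$ becomes $F_\gamma$. Proposition \ref{prop:F}(1) and Lemma \ref{lem:g} now give $CC(M(\Gamma,V))=X_\gamma$ in rank one.

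For a closed curve $\xi$ we have $x^{2g_\xi}\Delta=y_\xi$, and hence $x^{ng_\xi}P_n=U_n(\xi)$. Suppose next that $\gamma$ joins two punctures, and let $\bar\gamma$ have the opposite tags. The doubled word is the word of $\xi=\xi(\gamma)$, and \eqref{eq:folded} gives $g_\xi=g_\gamma+g_{\bar\gamma}$. This is also the $g$-vector of each simple local system of rank two, by the formula in the proof of Lemma \ref{lem:g}. If $\eta$ corresponds to the tags of $\gamma$, then $\Delta_\eta^2=\Delta Y_p^{\pm1}Y_q^{\pm1}$, so $x^{g_\xi}\Delta_\eta=c_\gamma$. Since $g$ is additive, parts (2) and (3) of Proposition \ref{prop:F} give exactly the remaining functions of Definition \ref{def:functions}.

Any ideal triangulation is reached from $T_0$ by flips \cite{FST}. It remains to pass from a triangulation to its flip at $k$. Mutation of decorated modules preserves indecomposability and is an involution up to right-equivalence \cite[Section 10]{DWZ1}. By \cite[Lemma 5.2]{DWZ2}, for every decorated module $M$ and its mutation $M'$ there are integers $h,h'$ with $g_k=h-h'$ such that
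\[
(1+\hat y_k)^hF_M(\hat y)=(1+\hat y'_k)^{h'}F_{M'}(\hat y'),\qquad g'_k=-g_k,
\]
and $g'_j=g_j+\max(b_{jk},0)g_k-b_{jk}h$ for $j\ne k$. Here $(b_{ij})$ is the exchange matrix. Substituting $x'_k=x_k^{-1}(1+\hat y_k)\prod_jx_j^{\max(-b_{jk},0)}$ gives
\[
CC(M')=y_k^{h'}\,CC(M).
\]

By Lemma \ref{lem:flip}, the flip multiplies $U_n(\xi)$ by $y_k^{-nN}$ and $c_\gamma$ by $y_k^{-N}$, where $N$ is the integer attached to $\xi$. So every function in Definition \ref{def:functions} also changes by a monomial in $y$. Therefore $CC(M')$ agrees with the corresponding function up to such a monomial.

All of $CC(M')$, $X_\gamma$ and $U_n(\xi)$ are pointed. This gives equality for every function except possibly the last one in (3). For that one, write
\[
U_n(\xi)+c_\gamma U_{n-1}(\xi)=x^{ng_\xi}(P_n+u^\nu P_{n-1}),\qquad c_\gamma=(y^\circ)^\nu .
\]
Here $P_n$ and $P_{n-1}$ are polynomials in $u$ with nonnegative coefficients and constant term $1$. The bracket is $u^\mu F_{M'}(\hat y)$ for some $\mu$. There is no cancellation, so either $\mu=0\le\nu$ or $\mu=\nu\le0$. This is the normalization in Definition \ref{def:functions}.
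\end{proof}

Call a curve of $\Orb$ \emph{minimal} if each of its segments inside a pending monogon has winding $1$ and does not finish at the base point. The circle around an orbifold point is not counted as minimal. Every tagged arc is minimal.

\begin{theorem}\label{thm:main}
Let $\Orb$ be an orbifold with nonempty boundary or with at least one orbifold point. The orders and the number of punctures are arbitrary. Let $T$ be any triangulation.
\begin{enumerate}
\item For every admissible curve $\gamma$ of $\Orb$, there is an indecomposable decorated $\tL_T$-module $L$ with $\spec(CC(L))=X_\gamma$.
\item If $\gamma$ is also minimal, there is an indecomposable decorated $\Lambda_T$-module $M$ with $CC_z(M)=X_\gamma$.
\item For every indecomposable decorated $\Lambda_T$-module $M$, the Laurent polynomial $CC_z(M)$ is one of the functions of an admissible curve of $\Orb$.
\end{enumerate}
\end{theorem}

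\begin{proof}
Part (1) follows from Theorem \ref{thm:surface} for $\tT$ and Lemma \ref{lem:sp}.

Next we show that, for every $\Lambda_T$-module $M$,
\begin{equation}\label{eq:CCz}
CC_z(M)=\spec(CC(\widetilde M)).
\end{equation}
The vector $g(\widetilde M)$ is $g(M)$ extended by zeros, since minimal injective presentations are preserved. Consider the map $\Gr(\widetilde M)\to\Gr(M)$ given by multiplication by $e$. By Lemma \ref{lem:coind}, its fiber over $N$ is the product over $o$ of the varieties of pairs $(N_r,N_s)$ with
\[
N_\kappa\delta\subseteq N_r\subseteq N_s\subseteq N_\kappa\cap\ker\delta,\qquad N_r\omega\subseteq N_s .
\]
These pairs are the subrepresentations of the Kronecker module given by the maps $1,\omega$ on $H_o(N)$. The subspace $N_\kappa\delta$ contributes a power of $u_ru_s$, which specializes to $1$.

A Jordan block of size $k$ gives a module of regular length $k$ in a homogeneous tube. By \eqref{eq:AR}, its $F$-polynomial is $P_k$ with $f=1+u_s+u_ru_s$ and $\Delta=u_ru_s$. These specialize to $z_o$ and $1$, so $P_k$ specializes to $[k+1]_o$. The fiber thus contributes $\wt(N)$, which proves \eqref{eq:CCz}.

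Now let $L$ be a module with $CC(L)=X_\gamma$, for a curve $\gamma$ of $\tS$. We claim that $L$ satisfies \eqref{eq:perp} exactly when $\gamma$ is a minimal curve of $\Orb$.

For $i\in\{r,s\}$, the number $\dim\Hom(S_i,L)$ is the coefficient of $u_i$ in $F_\gamma$. It counts the crossings with $i$ from which no arrow leaves along the curve. To $g_i$, each crossing with $i$ contributes the number of arrows leaving it minus one, and each plain end of weight $x_i$ contributes one. So \eqref{eq:perp} is equivalent to two conditions:
\begin{itemize}
\item exactly one arrow leaves each crossing with $r$ or $s$;
\item no plain end has weight $x_r$ or $x_s$.
\end{itemize}
Under these conditions, each crossing with $s$ is followed by $c$. Then $b$ never occurs, because it lies in the same triangle as $c$. So each crossing with $r$ is followed by $d$. The only possible pieces inside $\kappa$ are therefore $adc$, and $dc$ preceded by a plain end at the base point. Conversely, these two pieces satisfy both conditions. They are exactly the segments allowed in a minimal curve, which proves the claim.

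Part (2) follows from (1), the claim and \eqref{eq:CCz}. If the decorated module in (1) is $S_i^-$, then $i\in T$, because a minimal curve has $g_r=g_s=0$.

For (3), the $S_\tau^-$ correspond to the tagged arcs of $T$. For an indecomposable module $M$, Theorem \ref{thm:surface} shows that $CC(\widetilde M)$ is a function of an admissible curve $\gamma$ of $\tS$. If $\gamma$ is closed or joins two punctures, it is a curve of $\Orb$. Otherwise $CC(\widetilde M)=X_\gamma$, and $\gamma$ is a curve of $\Orb$ by the claim. Now apply \eqref{eq:CCz} and Lemma \ref{lem:sp}.
\end{proof}

Together with Proposition \ref{prop:clvar}, this gives a formula for cluster variables.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, every cluster variable of the generalized cluster algebra of $\Orb$, with principal coefficients at $T$, equals $CC_z(M)$ for an indecomposable decorated $\Lambda_T$-module $M$.
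\end{corollary}

\begin{remark}
Suppose there are no punctures. Then every curve is admissible and we may take $T_0=\tT$. The module $L$ is the string or band module of $\gamma$, and $M=Le$. If all orders are three, the modules $M$ obtained in this way are the string and quasi-simple band modules of \cite{BV}, and we recover the main theorem of that paper. A band module with a Jordan block of size $n$ gives $U_n(\xi)$.
\end{remark}

\begin{remark}
With punctures, the modules are explicit for $T_0$ and are obtained by mutation for other triangulations. Hypothesis \eqref{eq:hyp} is what guarantees that $T_0$ exists. We do not know whether Theorem \ref{thm:surface} holds for closed surfaces.
\end{remark}

\subsection{Examples}

\begin{example}
Take the quiver $1\to2\leftarrow3$ with a special loop at $3$. Consider the walk formed by $1\to2\leftarrow v$ and $v'\to2$, where $v,v'$ lie over $3$ and are joined by a special edge. Its module is the configuration of three distinct lines in a plane. We have $w(v)=(\text{out},\text{in},\text{free})$ and $w(v')=(\text{out},\text{free})$, so $v\to v'$. Theorem \ref{thm:unfold} gives
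\[
F=1+t_2(2+t_1+t_++t_-)+t_2^2(1+t_1)(1+t_+)(1+t_-),
\]
as one can also check directly. The opposite direction would add the incorrect term $t_1t_2(t_++t_-)$.
\end{example}

\begin{example}
Let $\Orb$ be a bigon with one orbifold point, so that $T=\{\kappa\}$. Let $\gamma_j$ start and end at the marked point not on $\kappa$, with winding $j$. Then
\[
X_{\gamma_j}=[j]\,\frac{1+zy_\kappa+y_\kappa^2}{x_\kappa}.
\]
This is the specialized Caldero-Chapoton function of the string module $a(db^{-1})^{j-1}dc$. For $j=1$ the curve is minimal, and $M=\C[\delta]/(\delta^2)$. Its three submodules have weights $1,z,1$. For $j=2$ and order at least four, the constant term is $z\neq1$. The zero submodule always has weight $1$ in $CC_z$, which explains why part (1) of Theorem \ref{thm:main} uses the larger algebra.
\end{example}

\begin{example}\label{ex:kink}
Triangulate a once-punctured bigon with a self-folded triangle. Let $\gamma$ start at the base point of $\ell$, go twice around the puncture, and return. It crosses $\rho$ once, and
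\[
X_\gamma=x_\ell x_\rho\,(1+y_\rho/y_\ell).
\]
This is not a polynomial in $y$, so it is not the Caldero-Chapoton function of any decorated module. Thus admissibility cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\end{document}
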